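\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\let\claim\relax\let\endclaim\relax
\spnewtheorem{claim}{Claim}{\bfseries}{\rmfamily}
\newcommand{\SLh}{\mathit{SLh}}
\newcommand{\VRh}{\mathit{VRh}}
\newcommand{\HH}{\mathit{Hh}}
\newcommand{\sHH}{\mathit{sHh}}
\newcommand{\gmh}{\mathit{GMh}}
\newcommand{\sgmh}{\mathit{sGMh}}
\newcommand{\pw}{\mathit{pw}}
\newcommand{\op}{\mathit{op}}
\title{Homotopy height equals grid-major height:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Homotopy height and grid-major height both bound the height of a planar
straight-line drawing from below. Biedl, Chambers, Eppstein, de Mesmay and
Ophelders showed that the two parameters agree on triangulated graphs, as do
their simple variants. Their proof depends on a monotonicity theorem that comes
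from Riemannian geometry. We give a short proof that does not. In one direction,
Euler's formula shows that the columns of a grid form a homotopy. In the other,
a parity count and Menger's theorem draw the dual graph in a grid.
\end{abstract}

\section{Introduction}

Every planar graph has a planar straight-line drawing on a linear number of
rows~\cite{FPP90,Sch90}, but it is difficult to tell how many rows a particular
graph needs. The classical lower bounds come from the pathwidth
$\pw(G)$~\cite{FLW03} and the outer-planarity $\op(G)$~\cite{DLT84}.

Biedl, Chambers, Eppstein, de Mesmay and Ophelders~\cite{BCEMO} found a bound
that subsumes both, and that can be described in two ways. The \emph{homotopy
height} $\HH(G)$ is the number of vertices that a walk needs in order to sweep
across $G$. The \emph{grid-major height} $\gmh(G)$ is the number of rows that a
grid needs in order to contain $G$ as a minor. Each has a \emph{simple} variant;
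see Section~\ref{sec:def}. Their main result is the following, where $\VRh$ and
$\SLh$ are the optimal heights of flat visibility representations and of
straight-line drawings.

\begin{theorem}[\cite{BCEMO}]\label{thm:main}
Every triangulated planar graph $G$ satisfies
\begin{equation}\label{eq:main}
\max\{\pw(G),\,2\op(G)-1\}\le \HH(G)=\gmh(G)\le \sHH(G)=\sgmh(G)
\le \VRh(G)=\SLh(G).
\end{equation}
\end{theorem}

The substance of the theorem lies in the first two equalities, and the hardest
part is $\gmh(G)\le\HH(G)$. A sweeping walk may cross itself and may backtrack,
so writing its successive positions into the columns of a grid does not give a
minor. The proof in~\cite{BCEMO} passes to the radial graph and applies the
monotonicity theorem of~\cite{CMO18}. That theorem is the discrete form of a
result on Riemannian surfaces~\cite{CCMOR}, which in turn builds
on~\cite{CL14,CR}. For the opposite inequalities, \cite{BCEMO} normalizes a
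contact representation through a series of claims and then distinguishes seven
cases. We are not aware of any other proof.

In this paper we prove both equalities using only Euler's formula, Menger's
theorem and general position for plane curves. To turn a grid into a homotopy,
we let adjacent columns differ in only one row and count edges. To turn a
homotopy into a grid, we work in the dual graph. A count modulo~2 disposes of
self-crossings, and an induction on the longest curve disposes of backtracking.
Since the dual is cubic, each surgery in this induction amounts to deleting
edges from a grid drawing, and no homotopy has to be repaired.

Several ideas are borrowed. Smoothing self-crossings and arguing by parity is
due to Chambers and Liokumovich~\cite{CL14}. We replace their graph of
resolutions by one invariant, whose verification is the computation for
Kauffman's bracket~\cite{Kau87} taken modulo~2. Cutting a sweep at a shortest
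curve, and making two shortest curves meet in the same order, come
from~\cite{CR,CCMOR}. Our induction follows the pattern of Newman's diamond
lemma~\cite{New42}. The view of a sweep as a drawing of the dual graph appears
in~\cite{CMO18,OP22}.

The paper~\cite{BCEMO} also contains examples that separate the parameters, and
algorithms that compute them. These are separate results, which we do not
revisit.

\section{Definitions}\label{sec:def}

Throughout, $G$ is a \emph{triangulated} planar graph: a simple plane graph on
$n\ge3$ vertices in which every face is a triangle. It is 2-connected and has
$3n-6$ edges. The parameters below are those of~\cite{BCEMO}.

\paragraph*{Graph-drawing parameters:}
$\SLh(G)$ is the least number of rows in a planar straight-line drawing of $G$
on the integer grid. $\VRh(G)$ is the least number of rows in a \emph{flat
visibility representation}, where vertices are disjoint horizontal bars and
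edges are non-crossing horizontal or vertical segments that meet no other bar.

\paragraph*{Width parameters:}
A \emph{grid-representation} of $G$ labels the points of a rectangular grid with
vertices of $G$. The points with any one label must form a non-empty connected
subgraph, and the ends of each edge of $G$ must occur as the labels of two
adjacent points. The representation is \emph{simple} if, within each column, the
points with any one label form an interval. Its \emph{height} is the number of
rows. The minimum heights are $\gmh(G)$ and, for simple representations,
$\sgmh(G)$.

\paragraph*{Homotopy parameters:}
Let $G^\circ$ be either $G$ with a chosen outer-face, or $G$ with one edge
doubled so that the two copies bound the outer-face. A \emph{curve} is a walk in
$G^\circ$. A \emph{move} is one of the following operations or its reverse.
\begin{itemize}
\item A \emph{face-flip} replaces $x$-$y$ by $x$-$z$-$y$, where $\{x,y,z\}$ is
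an inner face.
\item An \emph{edge-slide} replaces $z$-$x$-$z'$ by $z$-$y$-$z'$, where
$\{x,y,z\}$ and $\{x,y,z'\}$ are two inner faces that share the edge $(x,y)$.
\item A \emph{boundary-move} extends the curve at one end along an outer edge.
\item A \emph{boundary-edge-slide} replaces $x$-$z$ by $y$-$z$, where $x$ is an
end of the curve, $(x,y)$ is an outer edge and $\{x,y,z\}$ is an inner face.
\item A \emph{spike} replaces $x$ by $x$-$y$-$x$ along an edge. Its reverse is
an \emph{unspike}.
\end{itemize}
A move \emph{flips} the inner faces named in its description. A \emph{homotopy}
is a sequence of curves $h_0,\dots,h_W$ with these properties:
\begin{enumerate}
\item $h_0$ and $h_W$ are single outer vertices $u$ and $v$, possibly equal.
They split the outer cycle into two parts $s(uv)$ and $t(uv)$.
\item The first vertex of the curves moves along $s(uv)$, and the last one along
$t(uv)$.
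\item Consecutive curves differ by one move.
\item Every inner face is flipped once more while lying to the right of the
curve than while lying to its left (after reflecting the drawing, if necessary).
\end{enumerate}
A \emph{simple homotopy} has a triangular outer-face and $u\ne v$, and it
satisfies 1--3 together with
\begin{enumerate}
\item[(S)] every curve is a path, and the curves that contain any given vertex
are consecutive.\footnote{The arXiv text of~\cite{BCEMO} refers to a simplicity
assumption without displaying it. Its conversion to a grid gives each vertex a
single $x$-monotone polygon, which presupposes both halves of~(S).
Appendix~\ref{app} shows that the theorem is false without the second half. No
such assumption is made for general homotopies.}
\end{enumerate}
In particular it has no spikes. The \emph{height} of a homotopy is the largest
number of vertices on one of its curves, counted with multiplicity. Minimizing
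over all choices of $G^\circ$ gives $\HH(G)$ and, for simple homotopies,
$\sHH(G)$.

\paragraph*{Some simple results:}
As noted in~\cite{BCEMO}, the outer parts of~\eqref{eq:main} are easy or known.
\begin{itemize}
\item A grid with $k$ rows has pathwidth at most $k$ and outer-planarity at most
$\lceil k/2\rceil$, and neither increases in a minor. So $\pw(G)$ and
$2\op(G)-1$ are at most $\gmh(G)$, which is at most $\sgmh(G)$ by definition.
\item To see that $\sgmh(G)\le\VRh(G)$, take a visibility representation with
integer coordinates. For each horizontal edge, extend its left bar until it is
next to its right bar. Label each grid point with the nearest bar at or above it
in its column, or with the topmost bar of the column if there is none.
\item $\VRh(G)=\SLh(G)$ holds for every planar graph by a theorem of
Biedl~\cite{Bie14}. We do not use this anywhere else.
\end{itemize}

\section{Homotopy height and grid-major height}

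It remains to prove $\sHH(G)=\sgmh(G)$ and $\HH(G)=\gmh(G)$. We begin with the
simple variants.

\subsection{The simple parameters}

A column of labels \emph{spells} the sequence obtained by reading it from bottom
to top and merging each run of equal labels into one.

\begin{lemma}\label{lem:simple-grid}
Every triangulated planar graph $G$ has $\sgmh(G)\le\sHH(G)$.
\end{lemma}
\begin{proof}
Fix a simple homotopy of height $k$, and consider columns with $k$ labels. We
can pass between two columns that spell the same path by shifting the borders
between runs, one label at a time. A move that removes or replaces a vertex $x$
is a single change of label, once the run of $x$ has been shrunk to one point.
All other moves are reverses of these. So there is a grid of height $k$ whose
columns spell $h_0,\dots,h_W$ in turn, and in which adjacent columns differ in
one row.

By~(S), each label forms an interval in each column and occurs in consecutive
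columns. Two adjacent columns that contain it have it in a common row, so it is
connected. When a face is flipped, its three edges are realized in the two
columns involved. Hence it suffices to show that every inner face is flipped.
Close up $h_i$ by joining its ends to $u$ along $s(uv)$ and $t(uv)$. Modulo~2,
the edge set of this closed walk starts out empty and ends as the outer cycle,
and each move adds the boundaries of the faces that it flips. So every inner
face is flipped an odd number of times.\qed
\end{proof}

The next lemma serves both the simple and the general parameters.

\begin{lemma}\label{lem:columns}
A grid-representation of $G$ of height $k$ yields a homotopy of height at most
$k$. This homotopy flips each inner face exactly once, and it moves an end of
the curve along each outer edge exactly once. If the representation is simple,
then the homotopy satisfies~(S).
\end{lemma}
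\begin{proof}
We make two modifications. Both preserve the height, and both keep a simple
representation simple.

\begin{claim}
We may assume that the first and last columns are constant, and that at least
two labels occur on the boundary of the grid.
\end{claim}
Add a constant column on each side, using a label of the adjacent column.
Suppose that the boundary now has only one label $a$, which cannot happen in a
simple representation. Take a leftmost point with a label $x\ne a$. Give the
label $x$ to all points to its left in its row, and to a new first column. No
adjacency is lost, and $a$ remains connected through the top row, the last
column and the bottom row.

\begin{claim}
We may assume that adjacent columns differ in at most one row.
\end{claim}
Let $A$ and $B$ be adjacent columns that differ in several rows, and let $i$ be
the topmost such row. Between them, insert a copy of $A$ with $A_i$ replaced by
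$B_i$. This gives a representation again, so we can repeat until the claim
holds.

In the simple case we must choose which column plays the role of $A$. A label
that occurs in both columns is connected, so its two intervals share some rows.
Call $A_i$ or $B_i$ \emph{high} if it has shared rows above $i$, and \emph{low}
if it has shared rows below $i$. Neither label can be both high and low. They
are not both high, or else $A_i=A_{i-1}=B_{i-1}=B_i$. They are not both low, or
else the first row below $i$ that is shared by either label would carry both.
So, after exchanging $A$ and $B$ if necessary, $A_i$ is not high and $B_i$ is
not low. Then row $i$ is the top of the interval of $A_i$ in $A$, and $B_i$ is
either absent from $A$ or equal to $A_{i-1}$. The new column therefore consists
of intervals.

\medskip
Now contract each label to a point. No cycle of points labelled $a$ encloses
another label: since $G-a$ is connected, the points not labelled $a$ form a
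connected subgraph, and this subgraph reaches the boundary. So only the constant
squares of the grid disappear. Every square has a horizontal side with equal
labels, so a square with three labels becomes a triangle and a square with two
labels becomes a digon. Collapse each of these digons to an edge.

The result is a loopless plane multigraph on $V(G)$ that contains $G$. Its inner
faces are triangles, and its outer-face has some length $\ell\ge2$. By Euler's
formula it has $3n-3-\ell$ edges, while $G$ has $3n-6$. Thus either $\ell=3$ and
it is $G$, or $\ell=2$ and it is $G$ with a doubled outer edge. We take it as
$G^\circ$.

The columns map to curves with at most $k$ vertices. The first and last are
single vertices $u$ and $v$, and the bottom and top rows trace $s(uv)$ and
$t(uv)$. Suppose that a label changes from $x$ to $y$ between two columns. The
effect on the curve depends on how many of its vertical neighbours have a label
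outside $\{x,y\}$:
\begin{center}
\begin{tabular}{l@{\quad}|@{\quad}l@{\quad}l@{\quad}l}
 & none & one & two\\ \hline
inner row & spike, unspike or no change & face-flip & edge-slide\\
top or bottom row & boundary-move & boundary-edge-slide &
\end{tabular}
\end{center}
Each inner face comes from exactly one square, so it is flipped exactly once,
while lying to the right of the curve. Dropping repeated curves gives the
desired homotopy. In a simple representation the columns spell paths, and each
label occurs in consecutive columns, which is~(S).\qed
\end{proof}

\begin{lemma}\label{lem:simple-homotopy}
Every triangulated planar graph $G$ has $\sHH(G)\le\sgmh(G)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:columns} to a simple representation. We only have to
arrange that the outer-face is a triangle and that $u\ne v$. As there are no
spikes, the first and last moves are boundary-moves. They use up two outer
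edges, so at most one other move changes an end of the curve. Hence one end
stays at some vertex $a$ throughout $h_1,\dots,h_{W-1}$. The curves $h_1$ and
$h_{W-1}$ are edges, say $(a,c)$ and $(a,b)$.

If the outer-face is a triangle, then it is $\{a,b,c\}$, and we reset $h_0=a$
and $h_W=b$. Otherwise $h_1$ is one copy of the doubled edge $(a,b)$, and $h_2$
arises by flipping the inner face $\{a,b,z\}$ at this copy. That face is never
flipped again, so the copy is never used again. Delete the copy, which makes
$\{a,b,z\}$ the outer-face, and reset $h_0=a$, $h_1=(a,z)$ and $h_W=b$.\qed
\end{proof}

\subsection{The general parameters}

Lemma~\ref{lem:columns} already gives $\HH(G)\le\gmh(G)$. For the converse we
move to the dual graph.

Let $H$ be a connected cubic plane graph in the interior of a disk. We call the
top and bottom points of the disk its \emph{poles}. An \emph{arc} is a polygonal
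curve through the disk from one pole to the other, in general position: it
avoids the vertices of $H$, crosses edges transversally, and has finitely many
transversal double points, none on $H$. It is \emph{simple} if it has no double
point. The \emph{length} $|c|$ of an arc or subarc is its number of crossings
with $H$. We change arcs by two kinds of \emph{steps}.
\begin{itemize}
\item A \emph{Reidemeister move} takes place in a disk that misses $H$. It
creates or removes a loop~(I), creates or removes a bigon between two
strands~(II), or moves a strand across a double point~(III).
\item A \emph{push} replaces a subarc $\sigma$ by a subarc $\sigma'$ such that
the two bound a disk $Q$. The rest of the arc may meet $Q$ only in disjoint
\emph{transversals} that run from $\sigma$ to $\sigma'$. These cut $Q$ into
\emph{cells}. In each cell, $H$ must be empty or a tree with at most four
leaves.
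\end{itemize}
We use the standard fact that a generic homotopy of plane curves changes their
diagram only by isotopy and Reidemeister moves (see, e.g., \cite[Section~2]{CL14}).
If the curves stay transversal to $H$ and avoid its vertices, the only further
event is a double point passing over an edge, which is a push with one
transversal. An isotopy is a sequence of small pushes. So any such deformation
can be carried out by steps that preserve the length and cross no vertex.

The following lemma is proved in Section~\ref{sec:sweep}.

\begin{lemma}\label{lem:sweep}
Let $c_0,\dots,c_r$ be arcs of length at most $m$, each obtained from the
previous one by a step. Suppose that $c_0$ is simple, that $|c_0|=|c_r|=0$, and
that some vertex of $H$ is crossed by an odd number of pushes. Then $H$ can be
drawn along the edges of a grid with $m$ rows, with the same embedding and
outer-face.
\end{lemma}

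\begin{lemma}\label{lem:hard}
Every triangulated planar graph $G$ has $\gmh(G)\le\HH(G)$.
\end{lemma}
\begin{proof}
Fix a homotopy of height $k$. Add a vertex $o$ in the outer-face of $G^\circ$,
join it to all outer vertices, and close up each curve through $o$. The closed
walks have at most $k+1$ edges. Boundary-moves become face-flips, and
boundary-edge-slides become edge-slides. With one more spike and unspike, the
sequence starts and ends with the trivial walk at $o$. Let $H$ be the dual
graph, drawn with the face of $o$ outside. It is connected and cubic, and its
bounded faces correspond to the vertices of $G$.

Starting from a simple arc of length~0, we follow the walks with an arc that
crosses the duals of their edges in order. Each move is a push across a tree in
$H$. The tree is a short piece of an edge for a spike or unspike, a vertex with
three short stubs for a face-flip, and an edge with four short stubs for an
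edge-slide. To prepare the push, deform the arc, keeping its sequence of crossed
edges, until the relevant subarc runs closely along the tree. This is possible
because the bounded faces of $H$ are disks. The rest of the arc can be kept off
the tree, except where it crosses the middle edge in an edge-slide, and there it
forms transversals.

Every inner face of $G^\circ$ is flipped an odd number of times, so
Lemma~\ref{lem:sweep} draws $H$ in a grid with $k+1$ rows. The unit squares of
this grid themselves form a grid with $k$ rows. Label each square in a bounded
face of $H$ with the corresponding vertex of $G$. Each label is connected, and
adjacent vertices of $G$ label adjacent squares. Label the remaining squares one
at a time by copying a labelled neighbour.\qed
\end{proof}

Together with the simple results of Section~\ref{sec:def},
Lemmas~\ref{lem:simple-grid}--\ref{lem:simple-homotopy} and~\ref{lem:hard} give
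Theorem~\ref{thm:main}.

\section{Sweeping a cubic graph}\label{sec:sweep}

We now prove Lemma~\ref{lem:sweep}. Two simple arcs $b$ and $c$ that meet only
at the poles bound a \emph{strip}, written $[b,c]$ when $b$ is on the left. The
strip is \emph{thin} if, with the poles removed, it has a homeomorphism onto a
vertical band $[0,w]\times\mathbb{R}$ that maps its part of $H$ into a grid with
$m$ rows. We use the same term for subsets of $H$; passing to a subset preserves
thinness. A \emph{chain} is a sequence of simple arcs in which any two
consecutive arcs bound a thin strip. The first and last arc of a chain are
\emph{linked}. We need two observations.
\begin{itemize}
\item[(T1)] \emph{If $[b,c]$ and $[c,d]$ are thin, then so is $[b,d]$.} Put the
two drawings side by side, and join their loose ends in order by staircases in
some extra columns.
\item[(T2)] \emph{Two simple arcs of length at most $m$ that differ by a push
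are linked.} Such a push has no transversals. Take a parallel copy of the new
arc, on the side away from the old one. It bounds a strip with each of the two
arcs. These strips contain only pieces of edges that run straight across, and at
most one tree with $p$ leaves on the left and $q$ on the right, where
$p+q\le4$. Such a tree fits into $\max\{p,q\}$ rows, so both strips are thin.
\end{itemize}
The plan is to find a chain that passes from one side of $H$ to the other, and
then to shorten all of its arcs to length~0.

\subsection{Removing double points}

\begin{lemma}\label{lem:parity}
Under the assumptions of Lemma~\ref{lem:sweep}, the arc $c_0$ is linked to a
simple arc of length~0 on the other side of $H$.
\end{lemma}
\begin{proof}
A \emph{smoothing} of an arc reconnects the four branches at every double point
in one of the two non-crossing ways. A smoothing without closed components is a
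simple arc of the same length. Call it \emph{good} if it is also linked to
$c_0$. The arc $c_0$ has one good smoothing. We show that no step changes the
parity of the number of good smoothings.

A push moves each double point on $\sigma$ along its transversal to $\sigma'$.
This gives a bijection between the smoothings before and after the push.
Corresponding smoothings differ by one push across each cell, and smoothing
separates the cells into disjoint disks. So we can do these pushes in any order.
If we do the shortening ones first, the length never exceeds $m$. By~(T2), the
bijection preserves goodness.

For a Reidemeister move, fix the smoothing outside its disk. A choice that
creates a closed component inside the disk is never good. For any other choice,
goodness depends only on how it pairs up the ends of the strands on the boundary
of the disk. Indeed, choices with the same pairing are isotopic within the disk,
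which misses $H$, so~(T2) applies. It therefore suffices to check that each
pairing arises with the same parity before and after the move. Wherever the disk
contains double points, exactly one choice creates a closed component. The
others are as follows.
\begin{itemize}
\item[I:] The remaining choice gives the strand without the loop.
\item[II:] One choice gives the two strands without the bigon. The other two
give the same pairing as each other, and so cancel.
\item[III:] Six ends have five non-crossing pairings. Of the seven choices,
three give one of these pairings, and four give the others once each. So each
pairing arises an odd number of times, both before and after the move.
\end{itemize}

Thus $c_r$ has a good smoothing, which has length~0. Take a vertex that is
crossed by an odd number of pushes, and a generic path from it to the left
boundary of the disk. The parity of the number of crossings between the arc and
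this path changes exactly at those pushes, and smoothing does not affect it. So
$c_0$ and the good smoothing lie on opposite sides of the vertex, and hence of
$H$.\qed
\end{proof}

\subsection{Removing long arcs}

A \emph{shortest arc} of a strip is a simple arc of minimum length in the closed
strip. By Menger's theorem and planar duality, its length equals the maximum
number of edge-disjoint paths of $H$ that cross the strip from left to right.

Suppose that two simple arcs visit their common points in the same order.
Between any two consecutive common points, take the subarc that lies further
right. Displacing the resulting arc slightly to the right gives the \emph{join}
of the two arcs.

\begin{lemma}\label{lem:join}
Let $[b,c]$ and $[b,c']$ be strips such that $c$ is a shortest arc of $[b,c]$
and $[b,c']$ is thin. Suppose that $c$ and $c'$ visit their common points in the
same order, and let $d$ be their join. Then $[c,d]$ is thin and $|d|\le|c'|$.
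\end{lemma}
\begin{proof}
Take $|c|$ edge-disjoint paths across $[b,c]$. They are vertex-disjoint because
$H$ is cubic, and one of them ends at each point of $c\cap H$. Let
$H'\subseteq H$ consist of these paths and the part of $H$ in $[c,d]$. Since the
paths only prolong the edges that cross $c$, the strip $[b,d]$ with $H'$ is
homeomorphic to $[c,d]$ with $H$.

The strip $[b,c']$ is thin for $H'$, since it is thin for $H$. Apart from a
narrow collar along $d$, the strip $[c',d]$ lies within $[b,c]$. So there $H'$
consists of disjoint paths. Each has an end on $c'$, as one sees by following it
back towards $b$. This shows that $|d|\le|c'|\le m$. It also shows that $[c',d]$
is thin for $H'$: give each point on $c'$ its own row, and close off the paths
with both ends on $c'$ by vertical segments, innermost first. Now
apply~(T1).\qed
\end{proof}

If $c$ lies to the left of $c'$, then $d$ is a parallel copy of $c'$. This case
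and its mirror image give the following.

\begin{corollary}\label{cor:cut}
A shortest arc in the interior of a thin strip cuts it into two thin strips.
\end{corollary}

\begin{lemma}\label{lem:peak}
If two simple arcs of length~0 are linked, then they are linked by a chain in
which all arcs have length~0.
\end{lemma}
\begin{proof}
Choose a chain between them that minimizes the maximum length $M$ and, subject
to this, the number of arcs of length $M$. Suppose that $M>0$. Let $b$ be the
last arc of length $M$, with predecessor $a_1$ and successor $a_2$, so that
$|a_2|<M$. If $a_1$ and $a_2$ lie on opposite sides of $b$, then by~(T1) we
could delete $b$. So assume by symmetry that both lie to the right of $b$.

Let $c_1=a_1$ if this is a shortest arc of $[b,a_1]$. Otherwise let $c_1$ be a
shortest arc in the interior of $[b,a_1]$, in which case $|c_1|<M$. Among the
shortest arcs in the interior of $[b,a_2]$ that are in general position with
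$c_1$, let $c_2$ have the fewest crossings with $c_1$. Then $|c_2|<M$.

\begin{claim}
The arcs $c_1$ and $c_2$ visit their common points in the same order.
\end{claim}
Let $L_i$ be the open region to the left of $c_i$. The common points cut both
arcs into \emph{pieces}. A piece $\alpha$ of $c_1$ that lies in $L_2$ cuts off
from $L_2$ a \emph{pocket} that does not contain $b$. The pocket is bounded by
$\alpha$ and a subarc $\bar\alpha$ of $c_2$, and $|\bar\alpha|\le|\alpha|$
because $c_2$ is shortest. The same holds with the two arcs exchanged.

Suppose that $L_1\cap L_2$ has a component $K$ that does not contain $b$. Then
for $i=1,2$, the boundary of $K$ includes a piece $\alpha_i$ of $c_i$ whose
pocket contains $K$. It follows that $\alpha_1\subseteq\bar\alpha_2$ and
$\alpha_2\subseteq\bar\alpha_1$, so
\[
|\alpha_1|\le|\bar\alpha_2|\le|\alpha_2|\le|\bar\alpha_1|.
\]
Reroute $c_2$ so that it skips $\bar\alpha_1$ and runs alongside $\alpha_1$,
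just outside its pocket. This does not lengthen $c_2$, and it saves crossings
with $c_1$, a contradiction. Hence $L_1\cap L_2$ is connected, and every common
point lies on its boundary. As it arises from $L_i$ by cutting off pockets, its
boundary visits these points in the order of $c_i$, for both $i=1$ and $i=2$.
This proves the claim.

\medskip
Let $d$ be the join of $c_1$ and $c_2$. By Corollary~\ref{cor:cut}, the strips
$[b,c_i]$ are thin, and so are the strips $[c_i,a_i]$ when $c_i\ne a_i$.
Lemma~\ref{lem:join}, applied in both orders, shows that $[c_1,d]$ and $[c_2,d]$
are thin and that $|d|\le|c_2|<M$. So we may replace $a_1,b,a_2$ in the chain by
$a_1,c_1,d,c_2,a_2$, omitting $c_1$ if it equals $a_1$. This removes an arc of
length $M$ and adds only shorter arcs, contrary to the choice of the chain.\qed
\end{proof}

By Lemmas~\ref{lem:parity} and~\ref{lem:peak}, some chain passes from one side
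of $H$ to the other although none of its arcs meets $H$. Since $H$ is connected,
it lies between two consecutive arcs of this chain, and thus in a thin strip.
This proves Lemma~\ref{lem:sweep} and completes the proof of
Theorem~\ref{thm:main}.

\section{Outlook}

We have shown that the equality of homotopy height and grid-major height needs
no Riemannian geometry. The proof of Lemma~\ref{lem:hard} even uses less than
the definition provides: the ends of the curves may move freely around the
outer-face, and it is enough that one inner face is flipped an odd number of
times. We close with two questions.
\begin{itemize}
\item Lemma~\ref{lem:parity} counts exponentially many smoothings. Can a given
homotopy be converted into a grid-representation of the same height in
polynomial time?
\item If the curves must be paths but vertices may reappear, the resulting
parameter lies between $\gmh(G)$ and $\sgmh(G)$. It can be smaller than
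$\sgmh(G)$, by Appendix~\ref{app}. How large can the ratio be?
\end{itemize}

\appendix
\section{The definition of a simple homotopy}\label{app}

This appendix is not part of the proof of Theorem~\ref{thm:main}. It shows that
the second half of~(S) cannot be dropped. Questions about backtracking in sweeps
by paths go back to Brightwell and Winkler~\cite{BW09}.

\begin{proposition}
Some triangulated graph $G$ has a sequence of paths that meets all requirements
of a simple homotopy except the second half of~(S), and whose height is less
than $\sgmh(G)$.
\end{proposition}
\begin{proof}
Let $\ell$ be large. A \emph{gadget} has edges $(a,q)$, $(q,b)$ and $(p,q)$, a
path $R$ with $4\ell$ edges from $a$ to $p$, and a path $R'$ with $2\ell$ edges
from $p$ to $b$. Let $B$ consist of the edge $(a,b)$ and two gadgets that share
only $a$ and $b$.

Insert a cycle into each face of $B$, and join each vertex of the face to a
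subpath with $20\ell$ edges of the cycle, where consecutive subpaths share an
end. Nest $20\ell$ further cycles of the same length inside it, joining vertex
$j$ of each cycle to vertices $j$ and $j+1$ of the next. Join the last cycle to
a new central vertex. In the resulting triangulation $T$, a path with fewer than
$20\ell$ edges through new vertices can only connect vertices of $B$ that are
adjacent in $B$.

Put $D=|V(T)|$. In each gadget, consider the face bounded by $R$ and
$p$-$q$-$a$. Within it, take the triangle of $T$ at some edge of $R$ and the
triangle at $(p,q)$. Fill them with \emph{tubes} of $D$ and $D+\ell$ nested
triangles respectively, joining consecutive triangles by triangulated prisms.
This is $G$.

A triangulated disk can be swept from a boundary path to the complementary one
by face-flips through paths, by following a bipolar orientation~\cite{RT86}. A
tube of depth $j$ can be swept with $2j+O(1)$ vertices, by advancing along one
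of its sides and retreating along the other two. Choose a triangle at $(a,b)$ as
outer-face, and move an $a$--$b$ path across $B$ as follows. To cross a gadget
from $RR'$ to $a$-$q$-$b$, replace $R'$ by $p$-$q$-$b$, sweep the first tube,
and restore $R'$. Then replace the part before $p$ by $a$-$q$-$w$-$p$, where $w$
is the third corner of the second tube. Sweep that tube, and replace the part
after $q$ by $q$-$b$. The other faces of $B$ are swept directly. The height is
$2D+4\ell+O(1)$.

Now suppose that a simple homotopy has height less than $2D+6\ell$. In
$G-\{a,b\}$ the two gadgets, with their tubes, are at distance at least
$20\ell$. So one of them is at distance more than $6\ell$ from the outer-face.
Consider a curve through an innermost vertex of one of its tubes. If the tube
has depth $j$, then the curve has at least $2j-1$ vertices in the tube, and
hence at most $6\ell$ elsewhere. It must therefore reach $a$ on one side of the
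tube and $b$ on the other. Between these, its vertices in $B$ form a path of the
gadget that uses the edge carrying the tube.

For the first tube, this path is $RR'$ or $R$-$q$-$b$. For the second, it is
$R$-$q$-$b$ or $a$-$q$-$R'$. In both cases the first option makes the curve too
long. So, up to reversal, one curve visits $a,p,q,b$ in this order and another
visits $a,q,p,b$. By~(S), all four vertices lie on every curve in between. But
no move reorders the vertices that it keeps, a contradiction. By
Lemma~\ref{lem:simple-homotopy}, $\sgmh(G)\ge\sHH(G)\ge2D+6\ell$.\qed
\end{proof}

\end{document}
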